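\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cory}{Corollary}
\newtheorem{rmk}{Remark}
\newenvironment{pf}{\par\noindent\textbf{Proof.} }{\hfill$\blacksquare$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\mathbb{R}^{2|2}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\ta}{\theta}
\newcommand{\tb}{\bar{\theta}}
\newcommand{\Db}{\bar{D}}
\newcommand{\dz}{\partial_z}
\newcommand{\dzb}{\partial_{\bar z}}
\newcommand{\lm}{\lambda}
\newcommand{\LG}{\Lambda G_{\tau}}
\newcommand{\LGc}{\Lambda G_{\tau}^{\C}}
\newcommand{\LGp}{\Lambda^{+}G_{\tau}^{\C}}
\newcommand{\LGm}{\Lambda^{-}_{*}G_{\tau}^{\C}}
\newcommand{\Lgc}{\Lambda\g_{\tau}^{\C}}
\newcommand{\Lgp}{\Lambda^{+}\g_{\tau}^{\C}}
\newcommand{\SP}{\mathcal{SP}}
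\newcommand{\SH}{\mathcal{SH}}
\newcommand{\SW}{\mathcal{SW}}
\newcommand{\T}{\mathcal{T}}

\title{A Linear Proof of the Weierstrass Representation
of Superharmonic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This paper gives a short proof of the Weierstrass representation of
superharmonic maps from $\s$ into a compact symmetric space. Dorfmeister,
Pedit and Wu \cite{DPW} showed how to obtain all harmonic maps of the plane
into such a space from holomorphic potentials. Khemar \cite{K} extended their
theory to $\s$ (see also the survey \cite{He}). He proved that superharmonic
maps are the solutions of a zero curvature equation with spectral parameter,
that each of them comes from a global holomorphic potential, unique up to
holomorphic gauge, and that each has a meromorphic potential. We prove all
these statements, with an arbitrary supermanifold of parameters. The central
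one is Theorem~\ref{main}.

The proof in \cite{K}, which is the only one we know of, has two laborious
steps. The first is the integration of the odd zero curvature equation, stated
earlier with an indication of proof by O'Dea \cite{OD}. In \cite{K} it is done
by expanding in components, constructing a matrix solution, and showing with
the super Frobenius theorem that this solution lies in the group. We make
instead two explicit gauge transformations, after which only the ordinary
Maurer--Cartan equation is left. This is an instance of the Wess--Zumino gauge
\cite{WZ}.

The second step is the equation $h^{-1}\Db h=C$ in a loop group. In \cite{K} it
is split into four equations. One is the nonlinear $\bar\partial$-problem of
\cite{DPW}, whose global solvability, a result of Oka--Grauert type in infinite
dimension, is quoted. Another is a further $\bar\partial$-equation in a Banach
space, and one must again check that the result lies in the group. We replace
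all of this by one \emph{linear} system of finite rank, which we solve on the
whole plane by a geometric series. The $\bar\partial$-theorem of \cite{DPW} is
not used, and no nonlinear gluing or approximation is needed.

Two known ideas are combined here. The first is to trivialize a holomorphic
bundle by finding a holomorphic connection on it, which is a linear problem
(Atiyah \cite{A}). Wassermann \cite[Appendix D]{W} argues in this way for vector
bundles on a disc, and leaves the global statement to an approximation
argument. The second is H\"ormander's $L^2$ estimate with a rapidly growing
weight \cite{Ho}, whose one-dimensional proof we include. The passage between
potentials and maps follows the scheme of \cite{DPW,K}. Like these papers we
quote the Iwasawa and Birkhoff decompositions of loop groups, which are needed
to state the results.

The plan is the following. Section~\ref{s1} fixes the notations, and
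section~\ref{s2} derives the superharmonic map equation in a moving frame.
Section~\ref{s3} treats the zero curvature equation, and section~\ref{s4} the
$\Db$-problem. In section~\ref{s5} we deduce the Weierstrass representation.
The last section shows that the same proof applies to superprimitive maps.
Our Theorems~\ref{flat}, \ref{spectral}, \ref{main}, \ref{mero} and \ref{prim}
correspond to Theorems 5, 6, 8--9, 10 and 13 of the arXiv version of \cite{K}.
The component formulas and the examples of that paper are not needed, and we do
not return to them.

\section{Definitions and Notations}\label{s1}

On $\s$ we use the coordinates $z=x+iy$, $\ta=\ta_1+i\ta_2$ and their
conjugates, and $\iota\colon\R^2\to\s$ is the inclusion $\ta=\tb=0$. As in
\cite{DM,K}, a map $\s\to M$ means a morphism $\s\times B\to M$, where the
supermanifold of parameters $B$ is arbitrary and is omitted from the notation.

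Take a chart of $B$ with even coordinates $t\in\R^p$ and odd coordinates
$\epsilon_1,\dots,\epsilon_L$. A vector valued function is then a polynomial in
$\ta,\tb,\epsilon_1,\dots,\epsilon_L$ whose coefficients are smooth functions
of $(z,t)$. The constant term is its \emph{body}. One composes a smooth map
with an even function by a finite Taylor expansion around the body. In
particular a smooth factorization in a group can be applied to maps from $\s$
to that group.

Let $G$ be a Lie group with Lie algebra $\g$ and complexification $G^{\C}$. We
write $G\subset G^{\C}$ as matrix groups (see Remark~\ref{general}). A map $F$
into a group is \emph{based} if $\iota^*F(0)=1$, and a map into $G/H$ is based
if it sends the origin to the coset $H$. Brackets are superbrackets. Thus for
odd $\g^{\C}$-valued functions we have $[A,C]=AC+CA$, and
$A^2=\frac12[A,A]$ is again $\g^{\C}$-valued.

\subsection*{Derivations and gauge transformations.}

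The odd vector fields
$$
D=\partial_{\ta}-\ta\dz,\qquad \Db=\partial_{\tb}-\tb\dzb
$$
satisfy $D^2=-\dz$, $\Db^2=-\dzb$ and $[D,\Db]=0$. A map $f$ is
\emph{holomorphic} if $\Db f=0$, which amounts to $\dzb f=\partial_{\tb}f=0$.
A map killed by both $D$ and $\Db$ is constant along $\s$.

By a \emph{pair} we mean two odd functions $A,C\colon\s\to\g^{\C}$. Its
curvature is
$$
R(A,C)=[D+A,\Db+C]=\Db A+DC+[A,C].
$$
A map $k\colon\s\to G^{\C}$ acts on pairs, on the right, by conjugating the
operators $D+A$ and $\Db+C$:
$$
(A,C)\cdot k=(k^{-1}Ak+k^{-1}Dk,\ k^{-1}Ck+k^{-1}\Db k).
$$
This changes $R$ into $k^{-1}Rk$. Since $(0,0)\cdot F=(F^{-1}DF,F^{-1}\Db F)$,
every map $F\colon\s\to G^{\C}$ satisfies
\begin{equation}\label{mc}
R(F^{-1}DF,F^{-1}\Db F)=0 .
\end{equation}

\section{Lift of a superharmonic map}\label{s2}

Let $G/H$ be a Riemannian symmetric space with involution $\tau$, where
$(G^{\tau})_0\subset H\subset G^{\tau}$. Let $\pi\colon G\to G/H$ be the
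projection and $\g=\g_0\oplus\g_1$ the decomposition into the $\pm1$
eigenspaces of $\tau$.

\begin{defn}
A map $\Phi\colon\s\to G/H$ is superharmonic if it is critical, under compactly
supported variations, for the action
$$
\int dx\,dy\,d\ta_1d\ta_2\ \langle D\Phi,\Db\Phi\rangle .
$$
The set of based superharmonic maps is denoted by $\SH$.
\end{defn}
Up to a constant factor this is the action of \cite{DF,K}, written in
superspace. As usual, the variations may depend on additional odd parameters.

A \emph{lift} of $\Phi$ is a map $F\colon\s\to G$ with $\pi\circ F=\Phi$. A lift
at the origin extends to $\s$ by parallel transport in the bundle $G\to G/H$
along the rays $s\mapsto(sz,s\ta)$. So a based map has a based lift. Given a
lift, we write
$$
F^{-1}DF=A=A_0+A_1,\qquad A_j\in\g_j^{\C}.
$$
Since $F$ is real, $F^{-1}\Db F=\bar A$. Put
$$
E=\Db A_1+[\bar A_0,A_1].
$$
The $\g_1^{\C}$-component of (\ref{mc}) reads
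\begin{equation}\label{re}
E+\bar E=0 .
\end{equation}

\begin{thm}\label{el}
The map $\Phi$ is superharmonic if and only if $E=0$.
\end{thm}
\begin{pf}
The integrand of the action is $\langle A_1,\bar A_1\rangle$. Every variation
of $\Phi$ comes from $\delta F=Fv$, with $v$ even, $\g_1$-valued and compactly
supported, and then $\delta A_1=Dv+[A_0,v]$. The metric is $\g_0$-invariant, and
$Df$ and $\Db f$ have integral zero when $f$ has compact support. Integrating by
parts and using (\ref{re}), we get
$$
\delta\int\langle A_1,\bar A_1\rangle=\int\langle v,E-\bar E\rangle
=2\int\langle v,E\rangle .
$$
This vanishes for all $v$ exactly when $E=0$.
\end{pf}

\section{The zero curvature equation}\label{s3}

\begin{thm}\label{flat}
A pair $(A,C)$ satisfies $R(A,C)=0$ if and only if there is a map
$F\colon\s\to G^{\C}$ with
$$
DF=FA,\qquad \Db F=FC .
$$
The value $\iota^*F(0)$ can be prescribed, and it determines $F$. When this
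value lies in $G$, the map $F$ is $G$-valued if and only if $C=\bar A$.
\end{thm}
\begin{pf}
Necessity is (\ref{mc}). Assume that $R(A,C)=0$. We must show that $(A,C)$ is
gauge equivalent to $(0,0)$, so we may change the gauge freely.

First act by $k=\exp(-\ta A)=1-\ta A$. Modulo $\ta$ we have $k\equiv1$ and
$Dk\equiv-A$, so the new $A$ is divisible by $\ta$. Next act on the new pair by
$k=\exp(-\tb\,\iota^*C)$. Here $Dk=-\ta\dz k$, so $A$ stays divisible by $\ta$.
Also $\iota^*\Db k=-\iota^*C$, so $\iota^*C$ becomes zero. We now have
$$
A=-\ta a+\ta\tb a',\qquad C=-\tb b+\ta b',
$$
where $a,a',b$ do not involve $\ta,\tb$, and $b'$ does not involve $\ta$.

Modulo $\ta$ the curvature is $b'$, hence $b'=0$. Modulo $\tb$ the curvature is
then $-\ta a'$, hence $a'=0$. What remains is
$$
0=R(-\ta a,-\tb b)=\ta\tb\,\bigl(\dz b-\dzb a+[a,b]\bigr).
$$
Over a chart of $B$, this says that $a\,dz+b\,d\bar z$ is an ordinary flat
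1-form on $\R^2$. It depends smoothly on $t$ and takes values in the Lie algebra
of the finite dimensional Lie group of $\R^{0|L}$-points of $G^{\C}$. So it
equals $U^{-1}dU$ for a unique $U$ with $U(0)=1$, and by uniqueness the maps $U$
agree on overlaps of charts. Viewed as a map on $\s$ independent of $\ta,\tb$,
it satisfies $(0,0)\cdot U=(-\ta a,-\tb b)$. This proves existence.

Left multiplication by a constant preserves solutions. If $F,F'$ are two
solutions, then $D$ and $\Db$ kill $F'F^{-1}$, which is therefore constant.
Finally, if $C=\bar A$ and $\iota^*F(0)\in G$, then $\bar F$ is a solution with
the same initial value. So $F$ is real, and it is $G$-valued because $\R^2$ is
connected. The converse is clear.
\end{pf}

\begin{cory}\label{forms}
A $\g^{\C}$-valued 1-form $\alpha$ on $\s$ satisfies
$d\alpha+\frac12[\alpha\wedge\alpha]=0$ if and only if $\alpha=F^{-1}dF$ for
some $F$. The map $\alpha\mapsto(\alpha(D),\alpha(\Db))$ is a bijection from
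these forms onto the pairs of curvature zero.
\end{cory}
\begin{pf}
Let $\alpha$ be flat, and put $A=\alpha(D)$, $C=\alpha(\Db)$. Evaluating its
curvature on $(D,\Db)$, $(D,D)$ and $(\Db,\Db)$ gives $R(A,C)=0$ and
\begin{equation}\label{az}
\alpha(\dz)=-(DA+A^2),\qquad \alpha(\dzb)=-(\Db C+C^2).
\end{equation}
So a flat form is determined by its pair. By Theorem~\ref{flat}, each pair of
curvature zero is the pair of a form $F^{-1}dF$, and such a form is flat.
\end{pf}

\begin{rmk}\label{general}
\textup{The use of matrices is no restriction. By Ado's theorem any Lie group is
locally isomorphic to a matrix group. Since $\R^2$ is simply connected, based
maps into locally isomorphic groups correspond to each other through the
universal cover.}
\end{rmk}

\begin{thm}\label{spectral}
Let $F$ be a lift of $\Phi\colon\s\to G/H$, and for $\lm\in S^1$ put
$A_{\lm}=A_0+\lm^{-1}A_1$. The following are equivalent:
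\begin{itemize}
\item[(i)] $\Phi$ is superharmonic;
\item[(ii)] $R(A_{\lm},\overline{A_{\lm}})=0$ for all $\lm\in S^1$;
\item[(iii)] for each $\lm\in S^1$ there is $\f_{\lm}\colon\s\to G$ with
$\f_{\lm}^{-1}D\f_{\lm}=A_{\lm}$.
\end{itemize}
When they hold, every $\pi\circ\f_{\lm}$ is superharmonic.
\end{thm}
\begin{pf}
The $\g_0^{\C}$-component of $R(A_{\lm},\overline{A_{\lm}})$ does not depend on
$\lm$, so it vanishes by (\ref{mc}). The $\g_1^{\C}$-component is
$\lm^{-1}E+\lm\bar E=(\lm^{-1}-\lm)E$, by (\ref{re}). Thus Theorem~\ref{el}
gives (i)$\Leftrightarrow$(ii), and Theorem~\ref{flat} gives
(ii)$\Leftrightarrow$(iii). Replacing $F$ by $\f_{\lm}$ replaces $E$ by
$\lm^{-1}E$, which proves the last assertion.
\end{pf}

From now on $G$ is compact and semisimple. Based maps stay in the identity
component, so we take $G$ connected. We fix an embedding
$G\subset\mathrm{SO}(m)$, so that conjugation in $G^{\C}$ is entrywise. Set
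$$
\LGc=\{\gamma\colon S^1\to G^{\C}\text{ smooth}\ :\
\gamma(-\lm)=\tau(\gamma(\lm))\}.
$$
We use three subgroups: $\LG$ consists of the $G$-valued loops, $\LGp$ of the
loops which extend holomorphically to $|\lm|<1$, and $\LGm$ of those which extend
holomorphically to $|\lm|>1$ with value $1$ at $\infty$. The extensions are
$G^{\C}$-valued. Lie algebras are denoted accordingly.

Theorem~\ref{flat} holds for the groups $\LGc$ and $\LGp$. Indeed its proof only
takes exponentials and solves ordinary differential equations. So the based
solution is smooth or holomorphic in $\lm$ wherever the pair is, and it inherits
the twisting condition by uniqueness.

\begin{defn}
An extended lift is a based map $\f\colon\s\to\LG$ such that $\f^{-1}D\f$
contains only the powers $\lm^{-1}$ and $\lm^0$.
\end{defn}
The twisting puts the two coefficients in $\g_1^{\C}$ and $\g_0^{\C}$. Hence
Theorems~\ref{flat} and \ref{spectral} give:

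\begin{cory}\label{ext}
Evaluation at $\lm=1$, $\f\mapsto\f_1$, is a bijection from the extended lifts
onto the based lifts of elements of $\SH$.
\end{cory}

\section{The $\Db$-problem}\label{s4}

The analysis needed for holomorphic potentials is contained in the following
lemma about ordinary functions. No growth condition is imposed on the data.

\begin{lemma}\label{lin}
Let $a(z,\lm,t)$ be an $n\times n$ matrix and $f(z,\lm,t)$ a vector in $\C^n$,
both smooth on $\C\times\C\times\R^p$ and holomorphic in $\lm$. Let
$\Omega=\{(\lm,t):|\lm|<2,\ |t|<1\}$. Then the equation
$$
\dzb u=au+f
$$
has a smooth solution on $\C\times\Omega$ which is holomorphic in $\lm$.
\end{lemma}
\begin{pf}
We choose a norm in which $a$ is a small perturbation of $\dzb$.

\emph{The weight.} Write $q=(\lm,t)$, let $\partial_q^{\beta}$ denote real partial
derivatives, use the operator norm on matrices, and put
$$
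N(z)=1+\max_{|\beta|\le|z|}\ \sup_{q\in\Omega}
\bigl(|\partial_q^{\beta}a(z,q)|+|\partial_q^{\beta}f(z,q)|\bigr).
$$
This function is bounded on bounded sets, so there is a smooth nondecreasing
$\rho$ with $\rho(|z|^2)\ge4N(z)^2$. Let $\varphi(z)=\int_0^{|z|^2}\rho(s)\,ds$.
Then $\varphi\ge4|z|^2$, and
$$
w:=\dz\dzb\varphi=\rho(|z|^2)+|z|^2\rho'(|z|^2)\ge4N^2 .
$$
Put $\tilde a=a/\sqrt w$ and $\tilde f=f/\sqrt w$. We have $|\tilde a|\le\frac12$
on $\C\times\Omega$. Each derivative $\partial_q^{\beta}\tilde a$,
$\partial_q^{\beta}\tilde f$ is bounded there: by $\frac12$ for $|z|\ge|\beta|$,
and by compactness for $|z|\le|\beta|$. By Taylor's formula, $\tilde a$ and
$\tilde f$ are therefore smooth maps from $\Omega$ to $L^{\infty}(\C)$,
holomorphic in $\lm$.

\emph{A right inverse of $\dzb$} (H\"ormander). Let
$\mathcal H=L^2(\C,e^{-\varphi}dx\,dy;\C^n)$. It contains $L^{\infty}$
continuously, since $e^{-\varphi}$ is integrable. The formal adjoint of $\dzb$
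in $\mathcal H$ is $\vartheta=-\dz+(\dz\varphi)$, and
$\dzb\vartheta-\vartheta\dzb=w$. So for $v\in C_c^{\infty}$,
$$
\|\vartheta v\|^2=\|\dzb v\|^2+\|\sqrt w\,v\|^2\ge\|\sqrt w\,v\|^2 .
$$
For $\psi\in\mathcal H$, the antilinear functional
$\vartheta v\mapsto(\psi,\sqrt w\,v)$ is thus well defined, with norm at most
$\|\psi\|$. It is represented by a unique vector $T\psi$ in the closure of
$\vartheta(C_c^{\infty})$. The operator $T$ is linear, $\|T\|\le1$, and the
identity $(T\psi,\vartheta v)=(\psi,\sqrt w\,v)$ says that
$$
\dzb(T\psi)=\sqrt w\,\psi
$$
in the sense of distributions.

\emph{The solution.} Since $\|T\tilde a\|\le\frac12$, we can set
$$
u=(1-T\tilde a)^{-1}T\tilde f=\sum_{k\ge0}(T\tilde a)^kT\tilde f .
$$
Then $u=T(\tilde au+\tilde f)$, so $\dzb u=au+f$. As $T$ does not depend on $q$
and inversion of operators is analytic, $q\mapsto u$ is a smooth map to
$\mathcal H\subset L^2_{\mathrm{loc}}$, holomorphic in $\lm$.

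Suppose that $q\mapsto u$ is smooth into the Sobolev space $H^k_{\mathrm{loc}}$.
By the equation, $q\mapsto\dzb(\chi u)$ is smooth into $H^k$ for each
$\chi\in C_c^{\infty}(\C)$. The symbols of $\dz$ and $\dzb$ have the same
modulus, so Plancherel's theorem shows that $q\mapsto\chi u$ is smooth into
$H^{k+1}$. By induction and the Sobolev embedding, $u$ is smooth in $(z,q)$.
\end{pf}

\begin{thm}\label{dbar}
Let $C\colon\s\to\Lgp$ be odd and polynomial in $\lm$. Then there is a based map
$h\colon\s\to\LGp$ with $h^{-1}\Db h=C$.
\end{thm}
\begin{pf}
We look for $X=h^{-1}Dh$ rather than for $h$. By Theorem~\ref{flat} for the
group $\LGp$, it is enough to find an odd $X\colon\s\to\Lgp$ with $R(X,C)=0$.
This is the linear equation
$$
\nabla X=-DC,\qquad\text{where }\nabla=\Db+[C,\,\cdot\,].
$$
We have $\nabla^2=-\dzb+[\Db C+C^2,\,\cdot\,]$. So $X=\nabla Y$ is a solution as
soon as the even function $Y\colon\s\to\Lgp$ satisfies
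\begin{equation}\label{Y}
\dzb Y=[\Db C+C^2,Y]+DC .
\end{equation}

Over a chart of $B$, collect the coefficients of the even monomials in
$\ta,\tb,\epsilon_j$ into one vector $u$. Then (\ref{Y}) is a system of the kind
solved in Lemma~\ref{lin}. So near each point of $B$ there is an even
$\g^{\C}$-valued solution, defined on all of $\s$ and holomorphic in $|\lm|<2$.
The equation is affine and does not differentiate the parameters, so a partition
of unity on $B$ combines these solutions into a global one. Finally
$\tau Y(-\lm)$ is also a solution, because $C$ is twisted. The average
$\frac12(Y(\lm)+\tau Y(-\lm))$ is a solution with values in $\Lgp$.
\end{pf}

\section{Weierstrass-type representation}\label{s5}

We quote the classical decomposition theorems (see \cite[Chapter 8]{PS} and
\cite[Section 2]{DPW}). Only (i) is used for holomorphic potentials.

\begin{thm}\label{dec}
Let $(G^{\tau})^{\C}=G^{\tau}\mathcal B$ be an Iwasawa decomposition, and let
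$\Lambda^+_{\mathcal B}G_{\tau}^{\C}$ be the group of $\gamma\in\LGp$ with
$\gamma(0)\in\mathcal B$.
\begin{itemize}
\item[(i)] The product map $\LG\times\Lambda^+_{\mathcal B}G_{\tau}^{\C}\to\LGc$
is a diffeomorphism.
\item[(ii)] The product map $\LGm\times\LGp\to\LGc$ is a diffeomorphism onto an
open set, the big cell. The complement of the big cell is locally the zero set
of a holomorphic function.
\end{itemize}
The same holds for loops twisted by any automorphism of finite order.
\end{thm}

\subsection{Holomorphic potentials}

\begin{defn}
A holomorphic potential is an odd holomorphic function $\xi\colon\s\to\Lgc$
which contains no power of $\lm$ below $\lm^{-1}$. These form a vector space
$\SP$. The group $\mathcal G$ of based holomorphic maps $\s\to\LGp$ acts on
$\SP$ by
$$
h\cdot\xi=h\xi h^{-1}-(Dh)h^{-1}.
$$
\end{defn}
Note that $R(\xi,0)=\Db\xi=0$. In \cite{K} the name of potential is given to the
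flat 1-form which corresponds to $(\xi,0)$ by Corollary~\ref{forms}, namely
\begin{equation}\label{mu}
\mu=d\ta\,\xi-(dz+(d\ta)\ta)\,(D\xi+\xi^2),
\end{equation}
and the action is written $h\cdot\mu=\mathrm{Ad}h(\mu)-dh\,h^{-1}$. The two
descriptions are equivalent.

For $\xi\in\SP$, Theorem~\ref{flat} gives a unique based holomorphic map
$g_{\xi}\colon\s\to\LGc$ with $g_{\xi}^{-1}Dg_{\xi}=\xi$. By uniqueness,
\begin{equation}\label{equiv}
g_{h\cdot\xi}=g_{\xi}h^{-1}\qquad(h\in\mathcal G).
\end{equation}
Let $g_{\xi}=\f_{\xi}h_{\xi}$ be the factorization of Theorem~\ref{dec}(i). Both
factors are based.

\begin{thm}\label{main}
For every $\xi\in\SP$, the map $\f_{\xi}$ is an extended lift. The resulting map
$$
\SW\colon\SP\to\SH,\qquad \xi\mapsto\pi\circ\f_{\xi}|_{\lm=1},
$$
is onto, and two potentials have the same image if and only if they lie in the
same $\mathcal G$-orbit.
\end{thm}
\begin{pf}
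\emph{The map is well defined.} From $\f_{\xi}=g_{\xi}h_{\xi}^{-1}$ we get
$$
\f_{\xi}^{-1}D\f_{\xi}=h_{\xi}\xi h_{\xi}^{-1}-(Dh_{\xi})h_{\xi}^{-1},\qquad
\f_{\xi}^{-1}\Db\f_{\xi}=-(\Db h_{\xi})h_{\xi}^{-1}.
$$
The first expression has no power below $\lm^{-1}$, and the second has no
negative power. They are conjugate to each other, so the first has no positive
power. Thus $\f_{\xi}$ is an extended lift, and $\SW(\xi)\in\SH$ by
Corollary~\ref{ext}.

\emph{A criterion.} Let $\f$ be an extended lift of $\Phi\in\SH$. We claim that
\begin{equation}\label{crit}
\SW(\xi)=\Phi\iff\f^{-1}g_{\xi}\text{ takes values in }\LGp .
\end{equation}
Put $K=\f^{-1}\f_{\xi}$, so that $\f^{-1}g_{\xi}=Kh_{\xi}$. If the right hand
condition holds, then $K$ is real and has no negative power of $\lm$, so it does
not depend on $\lm$. Being twisted and based, it takes values in
$(G^{\tau})_0\subset H$. Hence $\SW(\xi)=\Phi$. Conversely, if $\SW(\xi)=\Phi$,
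then $K_1=K|_{\lm=1}$ is $H$-valued. The extended lifts $\f K_1$ and $\f_{\xi}$
agree at $\lm=1$, so they are equal by Corollary~\ref{ext}. Thus
$\f^{-1}g_{\xi}=K_1h_{\xi}$ takes values in $\LGp$.

\emph{Surjectivity.} Let $\Phi\in\SH$, with extended lift $\f$. Apply
Theorem~\ref{dbar} to $C=\f^{-1}\Db\f=\bar A_0+\lm\bar A_1$, and put
$g=\f h^{-1}$. This map is based, and
$$
\Db g=\f\,(C-h^{-1}\Db h)\,h^{-1}=0 .
$$
So $\xi=g^{-1}Dg=hA_{\lm}h^{-1}-(Dh)h^{-1}$ is holomorphic, and it has no power
below $\lm^{-1}$. Hence $\xi\in\SP$ and $g=g_{\xi}$. By (\ref{crit}),
$\SW(\xi)=\Phi$.

\emph{The fibres.} By (\ref{crit}) with $\f=\f_{\xi}$, we have
$\SW(\xi')=\SW(\xi)$ if and only if $h=g_{\xi'}^{-1}g_{\xi}$ takes values in
$\LGp$. This map is always based and holomorphic, so the condition is
$g_{\xi'}\in g_{\xi}\mathcal G$. By (\ref{equiv}) it means that
$\xi'\in\mathcal G\cdot\xi$.
\end{pf}

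\begin{rmk}
\textup{One may use loops of Sobolev class $H^s$, $s>\frac12$, in place of smooth
loops. The ordinary differential equations in Theorem~\ref{flat} are then solved
in a Banach algebra of loops, and the rest is unchanged.}
\end{rmk}

\subsection{Meromorphic potentials}

Let $\Phi=\SW(\xi)$, and let $S$ be the closed set where the body of $g_{\xi}$
lies outside the big cell. The big cell is stable under right multiplication by
$\LGp$, so by (\ref{crit}) the set $S$ depends only on $\Phi$. If $B$ has even
coordinates $t$, then $S$ may vary with $t$, and the words ``discrete'' and
``poles'' below refer to each fixed $t$.

\begin{thm}\label{mero}
The set $S$ is discrete and does not contain $0$. There is an odd holomorphic
function $\eta\colon\s\smallsetminus S\to\g_1^{\C}$, with at most poles on $S$,
such that $\lm^{-1}\eta$ is a potential for $\Phi$ on $\s\smallsetminus S$. That
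is, the equation $g_-^{-1}Dg_-=\lm^{-1}\eta$ has a based holomorphic solution
there, and its $\LG$-factor projects to $\Phi$ at $\lm=1$.
\end{thm}
\begin{pf}
Write $g=g_{\xi}$. Its body $\gamma$ is an entire function of $z$ with
$\gamma(0)=1$. So $0\notin S$, and $S$ is discrete by Theorem~\ref{dec}(ii) and
the identity theorem. Off $S$, let $g=g_-g_+$ be the factorization of
Theorem~\ref{dec}(ii). Both factors are based, and
$$
g_-^{-1}\Db g_-=-(\Db g_+)g_+^{-1},\qquad
g_-^{-1}Dg_-=g_+\xi g_+^{-1}-(Dg_+)g_+^{-1}.
$$
The left hand sides contain only negative powers of $\lm$. Hence $\Db g_-=0$ and
$g_-^{-1}Dg_-=\lm^{-1}\eta$, where $\eta$ is odd, holomorphic and
$\g_1^{\C}$-valued. Since $g_-=\f_{\xi}h_{\xi}g_+^{-1}$, its $\LG$-factor is
$\f_{\xi}K$ with $K$ based, real and $\LGp$-valued. As $\C\smallsetminus S$ is
connected, the proof of (\ref{crit}) shows that $K$ is $H$-valued. So this factor
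projects to $\Phi$.

It remains to see that the singularities are poles. Let $P$ be the orthogonal
projection of the matrix valued $L^2$ functions on $S^1$ onto the closed span
$L_-$ of the negative powers. For a loop $\ell$, define the Toeplitz operator
$\T_{\ell}\,x=P(x\ell)$ on $L_-$. When $\ell$ is invertible this operator is
Fredholm \cite[Section 6.3]{PS}. When $\ell=\ell_-\ell_+$ lies in the big cell,
it has the inverse $\T_{\ell_-^{-1}}\T_{\ell_+^{-1}}$.

We use the analytic Fredholm theorem: a holomorphic family of Fredholm operators
on a connected domain of $\C$, invertible at one point, has a meromorphic inverse
\cite[Appendix C]{DZ}. Thus $\T_{\gamma}^{-1}$ is meromorphic on $\C$. Now
$x=g_-^{-1}-1$ satisfies $(1+x)g=g_+$, whence $\T_gx=-Pg$ and
$$
x=-\sum_{k\ge0}\bigl(-\T_{\gamma}^{-1}\T_{g-\gamma}\bigr)^k\,\T_{\gamma}^{-1}Pg .
$$
The sum is finite, because $g-\gamma$ has no body. So $x$ is meromorphic, and so
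is $\eta=-Dx_{-1}$, where $x_{-1}$ is the coefficient of $\lm^{-1}$ in $x$.
\end{pf}

\begin{rmk}
\textup{By (\ref{mu}), the 1-form of this potential is
$$
\mu=\lm^{-1}d\ta\,\eta-(dz+(d\ta)\ta)(\lm^{-1}D\eta+\lm^{-2}\eta^2).
$$
It is the form defined in \cite[Theorem 10]{K}, although the term in $D\eta$ is
missing from the expansion displayed there.}
\end{rmk}

\section{Superprimitive maps and the second elliptic system}\label{s6}

Let $\sigma$ be an automorphism of $G$ of order four, and let $\tilde{\g}_k$ be
its eigenspace in $\g^{\C}$ for the eigenvalue $i^k$. Put $\tau=\sigma^2$ and
$H=G^{\tau}$, and let $p\colon G/G^{\sigma}\to G/H$ be the projection. A map
$\s\to G/G^{\sigma}$ is \emph{superprimitive} if its lifts satisfy
$F^{-1}DF=A_0+A_{-1}$ with $A_k\in\tilde{\g}_k$. We define loop groups, extended
lifts, $\SP_{\sigma}$ and $\mathcal G_{\sigma}$ as before, with the twisting
$\gamma(i\lm)=\sigma(\gamma(\lm))$.

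\begin{thm}\label{prim}
The construction of section~\ref{s5} gives a map $\SW_{\sigma}$ from
$\SP_{\sigma}$ onto the based superprimitive maps, whose fibres are the
$\mathcal G_{\sigma}$-orbits. Moreover $p\circ\SW_{\sigma}(\xi)=\SW(\xi)$ for all
$\xi\in\SP_{\sigma}$.
\end{thm}
\begin{pf}
For a lift of a superprimitive map put $A_{\lm}=A_0+\lm^{-1}A_{-1}$. Then
$$
R(A_{\lm},\overline{A_{\lm}})=\lm^{-1}R_{-1}+R_0+\lm R_1,\qquad
R_k\in\tilde{\g}_k .
$$
The sum vanishes at $\lm=1$ by (\ref{mc}), so each $R_k$ is zero. By
Theorem~\ref{flat}, evaluation at $\lm=1$ is therefore a bijection from the
$\sigma$-twisted extended lifts onto the based lifts of based superprimitive
maps. This replaces Corollary~\ref{ext}.

In Theorem~\ref{dbar} we now average the four solutions $\sigma^{-j}Y(i^j\lm)$.
The proof of Theorem~\ref{main} then applies unchanged, with $G^{\sigma}$ in place
of $G^{\tau}$ and $H$. Finally, a $\sigma$-twisted extended lift is also
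$\tau$-twisted, so the last assertion follows from (\ref{crit}).
\end{pf}

Let $\f$ be a $\sigma$-twisted extended lift, and $U=\iota^*\f$. By (\ref{az}),
$U^{-1}\dz U=-\iota^*(DA_{\lm}+A_{\lm}^2)$. Since $U$ is real, it follows that
$$
U^{-1}dU=\sum_{j=0}^2\bigl(\lm^{-j}u_j\,dz+\lm^{j}\bar u_j\,d\bar z\bigr),
\qquad u_j\in\tilde{\g}_{-j}.
$$
The flatness of a form of this shape is Terng's second elliptic system for
$(G,\sigma)$ \cite{T}. We thus recover the fact, proved in \cite{K}, that
superprimitive maps restrict on $\R^2$ to solutions of that system, with
coefficients in the even functions on $B$.

\begin{thebibliography}{99}

\bibitem{A} M.F. Atiyah, \emph{Complex analytic connections in fibre bundles},
Trans. Amer. Math. Soc. 85 (1957), 181--207.

\bibitem{DF} P. Deligne and D. Freed, \emph{Supersolutions}, in Quantum Fields
and Strings: a Course for Mathematicians, Vol.~1, AMS, 1999.

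\bibitem{DM} P. Deligne and J. Morgan, \emph{Notes on supersymmetry}, in the same
volume.

\bibitem{DPW} J. Dorfmeister, F. Pedit and H. Wu, \emph{Weierstrass type
representation of harmonic maps into symmetric spaces}, Comm. Anal. Geom. 6
(1998), 633--668.

\bibitem{DZ} S. Dyatlov and M. Zworski, \emph{Mathematical Theory of Scattering
Resonances}, Graduate Studies in Mathematics 200, AMS, 2019.

\bibitem{He} F. H\'elein, \emph{Some examples of `second order elliptic integrable
systems associated to a 4-symmetric space'}, arXiv:0812.2348.

\bibitem{Ho} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the
$\bar\partial$ operator}, Acta Math. 113 (1965), 89--152.

\bibitem{K} I. Khemar, \emph{Supersymmetric harmonic maps into symmetric spaces},
arXiv:math/0511703.

\bibitem{OD} F. O'Dea, \emph{Supersymmetric harmonic maps into Lie groups},
arXiv:hep-th/0112091.

\bibitem{PS} A. Pressley and G. Segal, \emph{Loop Groups}, Clarendon Press,
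Oxford, 1986.

\bibitem{T} C.L. Terng, \emph{Geometries and symmetries of soliton equations and
integrable elliptic equations}, arXiv:math/0212372.

\bibitem{W} A. Wassermann, \emph{Direct proofs of the Feigin--Fuchs character
formula for unitary representations of the Virasoro algebra}, arXiv:1012.6003.

\bibitem{WZ} J. Wess and B. Zumino, \emph{Supergauge invariant extension of
quantum electrodynamics}, Nucl. Phys. B 78 (1974), 1--13.

\end{thebibliography}
\end{document}
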